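\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}}

\newtheorem{defini}{Definition}[section]
\newtheorem{prop}[defini]{Proposition}
\newtheorem{lem}[defini]{Lemma}
\newtheorem{cor}[defini]{Corollary}
\newtheorem{thm}[defini]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[defini]{Remark}
\newtheorem{ex}[defini]{Example}

\begin{document}

\title[Cyclic cycle systems]{Cyclic cycle systems of order\\ greater than twice the cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(v,\ell)$ with $v>2\ell$ for which the complete graph $K_v$, or the cocktail party graph $K_v-I$, has a cyclic $\ell$-cycle system. For $K_v$ the divisibility condition is sufficient, with the single exception $(v,\ell)=(9,3)$. For $K_v-I$ there are exactly two further obstructions: a known parity condition, and the case in which $\ell$ is an odd prime dividing $v$.
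\end{abstract}

\maketitle

\section{Introduction}

We write $K_v$ for the complete graph of odd order $v$. For even $v$, we write $K_v-I$ for the complete graph with a $1$-factor removed. An $\ell$-\emph{cycle system} of a graph is a partition of its edges into cycles of length $\ell\geq3$. Alspach and Gavlas \cite{AG} and \v{S}ajna \cite{Saj} proved that $K_v$ and $K_v-I$ have such a system exactly when $\ell\leq v$ and $\ell$ divides the number of edges. A system is \emph{cyclic} if the vertices can be identified with $\Z_v$ in such a way that every translate of a cycle of the system belongs to the system.

The existence problem for cyclic cycle systems goes back to Heffter's difference problems, whose solution by Peltesohn \cite{Pel} settles the case $\ell=3$ for $K_v$. For $v\equiv1\pmod{2\ell}$, it was solved by Kotzig \cite{Kot} and Rosa \cite{Ros} when $\ell$ is even, and in \cite{BGL,BDF03,FW} when $\ell$ is odd. The orders $v\equiv\ell\pmod{2\ell}$ were settled by Buratti and Del Fra \cite{BDF03,BDF04} and Vietri \cite{Vie}. Unless $\ell$ is a prime power there are further admissible residue classes. Wu and Fu \cite{WF} treated them when $\ell\leq32$ or $\ell$ is twice a prime power, and Wu \cite{Wu} did so for all even $\ell$ and $v>2\ell$. As far as we know, the corresponding problem for general odd $\ell$ has remained open.

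Less is known about $K_v-I$. Bryant, Gavlas and Ling \cite{BGL} solved the case $v\equiv2\pmod{2\ell}$, and Jordon and Morris \cite{JM08,JM17} the case in which $\ell$ is even and divides $v$. A parity obstruction, valid for complete multipartite graphs, was found in \cite{MPP}. Burgess, Merola and Traetta \cite{BMT} solved the multipartite problem when $2\ell$ divides the degree. For our two graphs, this means $v\equiv1$ or $2\pmod{2\ell}$.

Here we settle both problems for every cycle length and every order $v>2\ell$.

\begin{thm}\label{thm:odd}
Let $v>2\ell$ be odd. A cyclic $\ell$-cycle system of $K_v$ exists if and only if $\ell$ divides $\frac{v(v-1)}{2}$ and $(v,\ell)\neq(9,3)$.
\end{thm}

\begin{thm}\label{thm:even}
Let $v>2\ell$ be even. A cyclic $\ell$-cycle system of $K_v-I$ exists if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] $\ell$ divides $\frac{v(v-2)}{2}$;
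\item[(b)] $\frac{v(v-2)}{2\ell}\equiv\frac{v(v-2)}{8}\pmod2$;
\item[(c)] $\ell$ is not an odd prime dividing $v$.
\end{itemize}
\end{thm}

The bound $v>2\ell$ is exactly what allows a cycle to have an orbit of length $v$. Below it other obstructions appear (see Proposition \ref{prop:small}), and we do not solve the range $\ell<v\leq2\ell$ in general. We do obtain the whole spectrum for $K_v$ whenever $\ell$ has at most two distinct prime divisors (Corollary \ref{cor:two}).

Our method comes from the work of Pasotti and Pellegrini \cite{PP} on cyclic $2$-factorizations. They share the differences among pieces with different stabilizers. The differences that are hard to place are used first, on nested edges, and the others are collected by a construction that works whichever differences remain. We follow this plan with the roles of long and short orbits interchanged. A few cycles with short orbits leave a multiple of $\ell$ differences, and cycles with full orbits collect them. The zigzag paths that we use are classical. The balanced sets of \cite{BDF03} and the use of Skolem sequences in \cite{BGL} are the closest predecessors of Sections \ref{sec4} and \ref{sec5}. What makes the collecting step flexible is that the sign of each pair of neighbouring differences can be chosen independently (Lemma \ref{lem:zig}).

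Section \ref{sec2} contains the known results that we need and the notion of a base cycle. Necessary conditions are given in Section \ref{sec3}, and the auxiliary lemmas in Section \ref{sec4}. The constructions for odd and for even $\ell$ occupy Sections \ref{sec5} and \ref{sec6}. The two theorems are deduced in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

We denote by $[a,b]$ the set of integers $j$ with $a\leq j\leq b$, and we put
$$N=\left\lfloor\frac{v-1}{2}\right\rfloor.$$
The \emph{length} of $g\in\Z_v$ is the integer in $[0,v/2]$ congruent to $\pm g$. Let $G_v$ be the graph on $\Z_v$ in which two vertices are adjacent when their difference has length in $[1,N]$. It has $vN$ edges, and it is $K_v$ or $K_v-I$ according to the parity of $v$. For even $v$, the $1$-factor removed is the only one invariant under $\Z_v$.

\begin{thm}\label{thm:known}
Let $v>2\ell$ and $\ell\mid vN$. Then $G_v$ has a cyclic $\ell$-cycle system in each of the following cases:
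\begin{itemize}
\item[(a)] $v\equiv1\pmod{2\ell}$ \cite{BGL,BDF03,FW};
\item[(b)] $v$ is odd, $\ell\mid v$ and $(v,\ell)\neq(9,3)$ \cite{BDF03,BDF04,Vie};
\item[(c)] $v$ is odd and $\ell$ is even \cite{Wu};
\item[(d)] $v=2\ell m+2$ with $\ell m\equiv0,3\pmod4$ \cite{BGL};
\item[(e)] $v=\ell m$, where $\ell\equiv4\pmod8$, or $\ell\equiv0\pmod8$ and $m$ is even, or $\ell\equiv2\pmod8$ and $m\equiv0,1\pmod4$, or $\ell\equiv6\pmod8$ and $m\equiv0,3\pmod4$ \cite{JM17}.
\end{itemize}
\end{thm}

We also need Skolem and Langford sequences, possibly hooked.

\begin{thm}\cite{Dav,OK,Sko}\label{thm:skolem}
For $n\geq1$ and $j\in\{1,2\}$, one of the sets $[1,2n]$ and $[1,2n+1]\setminus\{2n\}$ can be partitioned into $n$ pairs whose differences are $j,j+1,\ldots,j+n-1$.
\end{thm}

Let $e$ be a common divisor of $\ell$ and $v$, and put $L=\ell/e$. Suppose that $c_0,\ldots,c_L\in\Z_v$, that $c_0,\ldots,c_{L-1}$ are distinct modulo $v/e$, and that $g=c_L-c_0$ has order $e$. The translates of the walk $c_0,\ldots,c_L$ by the multiples of $g$ form an $\ell$-cycle, denoted by $[c_0,\ldots,c_{L-1}]_g$. We call it a \emph{base cycle of type $e$}. Its \emph{partial differences}, or \emph{steps}, are the $L$ elements $c_i-c_{i-1}$, and we say that the cycle \emph{uses} their lengths. The following criterion is standard, see \cite{BDF04,MPP}.

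\begin{thm}\label{thm:base}
The graph $G_v$ has a cyclic $\ell$-cycle system if and only if there is a collection of base cycles that use each length in $[1,N]$ exactly once, and no other length.
\end{thm}

\begin{rem}\label{rem:k}
Suppose that $\ell\mid vN$, and put $d=\gcd(\ell,v)$ and $k=\ell/d$. Since $k$ is coprime to $v/d$, it divides $N$. Note also that $v>2\ell$ is equivalent to $N\geq\ell$.
\end{rem}

\section{Necessary conditions for the existence of cyclic cycle systems}\label{sec3}

Condition (b) of Theorem \ref{thm:even} restates \cite[Theorem 3.3]{MPP} for parts of size two. We need it in a form that also applies to partial constructions.

\begin{lem}\label{lem:parity}
Let $v$ be even. Suppose that some base cycles use pairwise distinct lengths of $[1,N]$, and that the set $R$ of unused lengths has size divisible by $\ell$. Then
$$\sum_{r\in R}r\equiv\frac{v(v-2)}{8}-\frac{v(v-2)}{2\ell}\pmod2.$$
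\end{lem}

\begin{proof}
The steps of a base cycle of type $e$ sum to $jv/e$, with $j$ coprime to $e$. If $v/e$ is odd, then $e$ is even and $j$ is odd. So the sum of the lengths used by this cycle always has the parity of $v/e$. If the types are $e_1,e_2,\ldots$, then $N=|R|+\sum\ell/e_i$, whence $\sum v/e_i\equiv vN/\ell\pmod2$. Since $1+\cdots+N=v(v-2)/8$, the statement follows.
\end{proof}

\begin{prop}\label{prop:prime}
If $v$ is even and $\ell$ is an odd prime dividing $v$, then $K_v-I$ has no cyclic $\ell$-cycle system.
\end{prop}

\begin{proof}
A base cycle either uses $\ell$ lengths, or has type $\ell$ and uses the length of an element of order $\ell$. As $N\equiv-1\pmod\ell$, at least $\ell-1$ cycles of type $\ell$ are required. However, only $(\ell-1)/2$ lengths are available to them.
\end{proof}

The next obstruction is due to Buratti and Del Fra \cite{BDF04}. We include its short proof.

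\begin{prop}\label{prop:small}
Let $v$ be odd and $\ell<v<2\ell$. If $\gcd(\ell,v)$ is $1$ or a prime power, then $K_v$ has no cyclic $\ell$-cycle system.
\end{prop}

\begin{proof}
Since $N<\ell$, no base cycle has type $1$. Hence $\gcd(\ell,v)$ is a power of a prime $p$ that divides the type of every base cycle. The base cycle using the length $v/p$ is invariant under translation by $v/p$, so it contains a $p$-cycle. Thus $\ell=p$ divides $v$, which is impossible.
\end{proof}

\section{Auxiliary lemmas and notation}\label{sec4}

A \emph{pair} is a set $\{a,b\}$ of integers with $a<b$, and its \emph{gap} is $b-a$. A pair is \emph{short} if its gap is at most $2$, and \emph{long} otherwise. It is a \emph{unit pair} if its gap is $1$. A family $\P$ of pairs is \emph{separated} if the corresponding intervals $[a,b]$ are disjoint. A \emph{value} of $\P$ is an integer obtained by adding up its gaps with arbitrary signs. The negative of a value is a value, and every value has the parity of the sum of all the members of the pairs.

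\begin{lem}\label{lem:zig}
Let $x,y,M$ be integers with $0\leq x<y<M/2$. Let $\P$ be a separated family of pairs in $[x+1,y-1]$, and let $t$ be a value of $\P$. Let $B$ consist of $y$, of the members of the pairs, and of $x$ if $x>0$. Then the elements of $B$ can be given signs and arranged in a sequence so that:
\begin{itemize}
\item[(a)] $x$ and $y$ are positive, and the two members of each pair have opposite signs;
\item[(b)] the sum of the sequence is $x+y+t$;
\item[(c)] the $|B|+1$ partial sums, including the empty one, are distinct modulo $M$.
\end{itemize}
\end{lem}

\begin{proof}
Write $t$ as a signed sum of the gaps. Call a pair \emph{low} if its sign is $+$, and \emph{high} otherwise. Consider the following numbers: $x$; then $a,b$ for each low pair $\{a,b\}$; then $M-y$; then $M-b,M-a$ for each high pair $\{a,b\}$. List them as $h_1<\cdots<h_r$. The four groups occur in the stated order, and the two numbers coming from a pair are consecutive in the list. Hence, modulo $M$, the sequence $h_1,-h_2,h_3,\ldots$ consists of $x$, the terms $-a,b$ for each low pair, $y$, and the terms $-b,a$ for each high pair. This signed sequence satisfies (a) and (b).

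The partial sums $S_j=h_1-h_2+\cdots\pm h_j$ satisfy
$$\cdots<S_4<S_2<S_0\leq S_1<S_3<\cdots,$$
so they lie in an interval whose ends differ by $h_r<M$. Equality $S_0=S_1$ holds only if $x=0$, and then we omit the first term. This proves (c).
\end{proof}

We call a subset of $[1,N]$ \emph{closed} if it consists of the $\ell$ lengths used by a base cycle of type $1$.

\begin{cor}\label{cor:closed}
\begin{itemize}
\item[(a)] In Lemma \ref{lem:zig}, let $M=v$ and $|B|=\ell-1$. If $z\in[1,N]\setminus B$ and $z\equiv\pm(x+y+t)\pmod v$, then $B\cup\{z\}$ is closed.
\item[(b)] Let $\ell$ be even. If a separated family of $\ell/2$ pairs in $[1,N]$ has the value $0$, then its union is closed.
\end{itemize}
\end{cor}

\begin{proof}
For (a), the partial sums form a path whose ends differ by $\pm z$. For (b), let $\{y,z\}$ be the highest pair, with $y<z$. The other pairs have the value $z-y$, so (a) applies with $x=0$.
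\end{proof}

\begin{lem}\label{lem:values}
Let $\P$ be a family of pairs whose gaps are at most $\kappa+1$.
\begin{itemize}
\item[(a)] If at least $\kappa-1$ pairs are short, then one of $0,1,2$ is a value of $\P$.
\item[(b)] If at least $\kappa$ pairs are short, one of them is a unit pair, and the sum of the gaps is even, then $0$ is a value of $\P$.
\end{itemize}
\end{lem}

\begin{proof}
Choose the signs one at a time, starting with the long pairs. Always take the sign opposite to that of the running total $S$, or either sign if $S=0$. After the long pairs we have $|S|\leq\kappa+1$. A short pair lowers $|S|$ if $|S|\geq3$, and preserves the inequality $|S|\leq2$. This proves (a). For (b), set a unit pair aside. By (a) and parity, the remaining pairs have the value $1$, which the unit pair cancels.
\end{proof}

A \emph{hole} of a set $R\subseteq[1,N]$ is a maximal interval contained in $[1,N]\setminus R$. The \emph{standard pairing} of a set of even size pairs its first element with the second, the third with the fourth, and so on. It is a separated family. A pair of consecutive elements of $R$ is either a unit pair or jumps over exactly one hole, and in the second case its gap exceeds the size of the hole by $1$.

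\section{Cyclic $\ell$-cycle systems, $\ell$ odd}\label{sec5}

In this section $\ell=2p+3$ is odd. If $v$ is even and $\ell\mid vN$, condition (b) of Theorem \ref{thm:even} says that $v\equiv0,2\pmod8$. Given $f\geq1$, we put
$$A=[1,f],\qquad T=[N-2f+1,N].$$
We first show that a set of lengths with few and small holes can be used up by base cycles of type $1$.

\begin{prop}\label{prop:collect}
Let $A\cup T\subseteq R\subseteq[1,N]$ and $|R|=f\ell$. Suppose that every hole of $R$ has at most $\kappa$ elements, where $\kappa\geq2$, and $\kappa\geq3$ if $v$ is odd. Let $\lambda$ holes have more than one element, and let $\mu$ holes have exactly one. Assume that:
\begin{itemize}
\item[(a)] $p-\lambda\geq\kappa-1$;
\item[(b)] $f=1$ or $\mu\leq2(f-1)\lfloor p/2\rfloor+1$;
\item[(c)] if $v$ is even, then the sum of the elements of $R$ is even.
\end{itemize}
Then $R$ can be partitioned into $f$ closed sets.
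\end{prop}

\begin{proof}
The standard pairing of $R\setminus(A\cup T)$ has $fp$ pairs. At most $\lambda$ of them are long, and at most $\mu$ have gap $2$. We divide them into families $\P_1,\ldots,\P_f$ of size $p$. If $f=1$ there is nothing to choose. If $f\geq2$, we put in $\P_1$ all the long pairs, and also one pair of gap $2$ if the number of these is odd. By (b), the other pairs of gap $2$ can be distributed among $\P_2,\ldots,\P_f$ with an even number in each. Unit pairs fill the remaining places.

Let $\delta\in\{0,1\}$ have the parity of $p$. Each $\P_x$ with $x\geq2$ has the value $-\delta$. By Theorem \ref{thm:skolem}, there are disjoint pairs $\{y_x,z_x\}\subset T$, for $x\in[2,f]$, such that $z_x-y_x=x-\delta$. Moreover, they cover all of $T$ except $N$ and $N-g$, for some $g\in\{1,2\}$. If $f=1$, we have $g=1$. Since $z_x=x+y_x-\delta$, Corollary \ref{cor:closed}(a) shows that $x,y_x,z_x$ and the members of $\P_x$ form a closed set.

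There remain $1$, $N-g$, $N$ and the members of $\P_1$. We apply Corollary \ref{cor:closed}(a) with $x=1$ and $\{y,z\}=\{N-g,N\}$. The relations
\begin{align*}
N&=1+(N-g)+(g-1),\\
N-g&=1+N-(g+1),\\
-N&\equiv1+(N-g)+g\pmod{2N+1}
\end{align*}
show that the remaining set is closed if $\P_1$ has the value $g-1$ or $g+1$. When $v$ is odd, the value $g$ also suffices. By (a) and Lemma \ref{lem:values}(a), $\P_1$ has a value $t\in\{0,1,2\}$.

Suppose that $v$ is even. Closed sets have even sum, so (c) gives $t\equiv g+1\pmod2$, and hence $t\in\{g-1,g+1\}$. Suppose that $v$ is odd. We are done unless $g=2$ and $t=0$. In that case $f\geq2$, and $\P_1$ contains a unit pair because $p-\lambda\geq2$. Changing the sign of this pair shows that $2$ is a value of $\P_1$.
\end{proof}

We turn to the short orbits. For the next lemma, suppose that
\begin{equation}\label{eq:setting}
\ell=dk,\quad v=dq,\quad d,k\geq3,\quad f\geq1,\quad 0\leq s\leq d-1,\quad N\geq f\ell+sk.
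\end{equation}
Put $c=(d-1)/2$ and $h=\lfloor(q-1)/2\rfloor$, so that $N=cq+h$. From $dq>2N$ we obtain
\begin{equation}\label{eq:q}
q\geq2kf+1,\qquad\text{and}\qquad q\geq2kf+5\ \text{ if } s=d-1.
\end{equation}
Let $\varepsilon\in\{0,1\}$ have the parity of $(k-3)/2$, and define
$$x=\lceil f/2\rceil,\qquad y=x+k-2,\qquad z=x+y+\varepsilon.$$
Then $y\leq f+k-2$ and $f<z\leq f+k-1+\varepsilon$. Together with \eqref{eq:q}, this gives
\begin{equation}\label{eq:z}
y<z<q-y,\qquad f<z<q-f.
\end{equation}
It also gives $2z+1<q$, except possibly when $f=1$ and $q\leq2k+3$.

\begin{lem}\label{lem:short}
Assume \eqref{eq:setting} and $2z\neq q$. Then there are $s$ base cycles of type $d$ that use pairwise distinct lengths of $[1,N]\setminus(A\cup T)$. These lengths form $s$ intervals of size $k-1$, each congruent modulo $q$ to $[x,y]$ or to its negative, and $s$ single elements congruent to $\pm z$.

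If $2z+1<q$, then each hole of the set of unused lengths is one of the single elements, or one of the intervals, possibly extended by one of the single elements.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:zig} with $M=q$ to the standard pairing of $[x+1,y-1]$, which has the value $\varepsilon$. We obtain a signed ordering of $[x,y]$ with sum $z$. For $i\in\Z_d$, replace each $b\in[x,y]$ by $b+iq$, keeping its sign. By part (a) of that lemma, the sum becomes $z+2iq$. Append the step $-(z+(2i+c)q)$. The $k$ steps now sum to $-cq$, which has order $d$, and the partial sums have not changed modulo $q$. So we have a base cycle $C_i$ of type $d$.

We take the cycles $C_i$ with $i\in J$. Here $J$ is any $s$-subset of $\Z_d\setminus\{0,c\}$ if $s\leq d-2$, and $J=\Z_d\setminus\{0\}$ if $s=d-1$. By \eqref{eq:z} and $2z\neq q$, the residues modulo $q$ of the elements of $[x,y]\cup\{z\}$ and of their negatives are all distinct. The map $i\mapsto2i+c$ is injective. Hence the lengths used are distinct and lie in $[1,N]$.

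Consider an element $r+wq$ with $r\in[1,q-1]$ and $w\in\Z_d$. Its length lies in $A$ only if $w=0$ and $r\leq f$, or if $r\geq q-f$. This is excluded for our steps by \eqref{eq:z} and $0\notin J$. Its length lies in $T$ only if $w=c$ and $r>h-2f$. For the last step of $C_i$ we have $w=2i+c\neq c$. For the other steps, $w=c$ can occur only when $s=d-1$. But then \eqref{eq:q} gives
$$h-2f\geq(k-2)f+2\geq f+k-2\geq y.$$

Finally, if $2z+1<q$, then no length congruent to $0$, $h$ or $h+1$ modulo $q$ is used. So every hole lies strictly between two consecutive multiples of $q/2$. There we find at most one of the intervals and at most one of the single elements.
\end{proof}

\begin{prop}\label{prop:oddmain}
Let $v>2\ell$, and suppose that the odd integer $\ell$ divides $vN$ but divides neither $v$ nor $N$. If $v$ is even, suppose also that $v\equiv0,2\pmod8$. Then $G_v$ has a cyclic $\ell$-cycle system.
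\end{prop}

\begin{proof}
Let $d=\gcd(\ell,v)$, $k=\ell/d$ and $q=v/d$. By Remark \ref{rem:k}, we can write $N=f\ell+sk$ with $f\geq1$ and $1\leq s\leq d-1$. The integers $d$ and $k$ are odd, coprime and at least $3$. Hence \eqref{eq:setting} holds and
\begin{equation}\label{eq:dk}
(d-2)(k-2)\geq3.
\end{equation}
If $q=2k+2$, then $4\mid v$, and so $8\mid v$. This forces $k\equiv3\pmod4$, $\varepsilon=0$ and $z=k$. Therefore either $2z+1<q$, or $f=1$ and $q\in\{2k+1,2k+3\}$. In both cases $2z\neq q$.

Take the cycles of Lemma \ref{lem:short}, and let $R$ be the set of the $f\ell$ unused lengths. By Theorem \ref{thm:base}, it suffices to check the hypotheses of Proposition \ref{prop:collect}. Condition (c) follows from Lemma \ref{lem:parity}.
\smallskip

\noindent\underline{Case 1:} $2z+1<q$. We may take $\kappa=k$, and we have $\lambda,\mu\leq d-1$. By \eqref{eq:dk},
$$p-\lambda\geq\frac{d(k-2)-1}{2}\geq k-1.$$
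This is (a). Condition (b) holds because $\mu\leq d-1\leq p$.
\smallskip

\noindent\underline{Case 2:} $f=1$ and $q=2k+u$, with $u\in\{1,3\}$. Only (a) needs proof. At most $2k$ lengths are used between two consecutive multiples of $q$, and the multiples themselves are unused. So we may take $\kappa=2k$.

From $v=2N+1$ we get $ud=2ks+1$. If $u=3$, then $k\geq5$. Thus $s<d/3$ for both values of $u$. A hole with more than one element contains one of the intervals or two of the single elements, so $\lambda\leq3s/2<d/2$. The equation $ud=2ks+1$ also excludes $d=3$, and it gives $k=7$ if $d=5$. It follows that $d(k-1)\geq4k$, and
$$p-\lambda\geq\frac{d(k-1)-2}{2}\geq2k-1.\qedhere$$
\end{proof}

\begin{ex}
Let $v=55$ and $\ell=15$. Then $d=5$, $k=3$, $q=11$, $f=1$ and $s=4$. Lemma \ref{lem:short} gives the base cycles
$$[0,12,25]_{33},\quad[0,23,47]_{33},\quad[0,34,14]_{33},\quad[0,45,36]_{33}.$$
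The unused lengths are $1,26,27$ and the members of the pairs
$$\{2,4\},\ \{5,6\},\ \{7,11\},\ \{15,16\},\ \{17,18\},\ \{22,25\}.$$
Making the first and the third pair high, we obtain the value $0$ and the last base cycle
$$(0,1,51,2,42,3,41,4,37,7,33,22,29,25,27).$$
\end{ex}

\begin{prop}\label{prop:odddiv}
Let $\ell$ be odd and composite, and let $v>2\ell$ be a multiple of $\ell$ with $v\equiv0,2\pmod8$. Then $K_v-I$ has a cyclic $\ell$-cycle system.
\end{prop}

\begin{proof}
Write $v=2\ell m$. The congruence excludes $m=2$, so $m\geq3$. Let $k$ be the least prime divisor of $\ell$, and put
$$d=\ell/k,\qquad q=2km,\qquad f=m-1,\qquad s=d-1.$$
Then $N=f\ell+sk+(k-1)$ and \eqref{eq:setting} holds. Also $2z+1<q$, since $f\geq2$. Take the cycles of Lemma \ref{lem:short}. We add to them $k-1$ base cycles of type $\ell$.

Let $r=(k-1)m$. For $w\in\Z_d$, the element $r+wq=2m\left(\frac{k-1}{2}+wk\right)$ has order $\ell$ exactly when $\frac{k-1}{2}+wk$ is a unit modulo $\ell$. The number of such $w$ is $\varphi(\ell)/(k-1)$, where $\varphi$ is Euler's function. This number is at least $k$. Indeed, if $k\mid d$ then $\varphi(\ell)=k\varphi(d)\geq k(k-1)$, and otherwise $\varphi(\ell)=(k-1)\varphi(d)$ with $\varphi(d)>k$. So we can choose $k-1$ such elements $w$, all different from $c$, and take the base cycles $[0]_{r+wq}$.

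We have $r-z\geq(k-2)(m-1)-\varepsilon\geq2$ and $r<q/2-1$. Hence the new lengths are distinct and unused, and each of them forms a hole on its own. They avoid $A$ because $f<r<q-f$, and they avoid $T$ because $w\neq c$. The set $R$ of unused lengths now has size $f\ell$. Its sum is even by Lemma \ref{lem:parity}, and
$$\lambda\leq d-1,\qquad\mu\leq d+k-2.$$

If $\ell\neq9$, then \eqref{eq:dk} holds. It gives $p-\lambda\geq k-1$ and $\mu\leq p$, so Proposition \ref{prop:collect} applies with $\kappa=k$. If $\ell=9$, the congruence gives $m\geq4$. Then $f\geq3$ and $x\geq2$, so $z\geq y+2$ and every hole has at most two elements. Since $p=3$, $\lambda\leq2$ and $\mu\leq4$, Proposition \ref{prop:collect} applies with $\kappa=2$.
\end{proof}

\section{Cyclic $\ell$-cycle systems of $K_v-I$, $\ell$ even}\label{sec6}

For even $\ell$, Corollary \ref{cor:closed}(b) allows us to dispense with the sets $A$ and $T$.

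\begin{prop}\label{prop:evenmain}
Let $\ell$ and $v>2\ell$ be even, with $\ell\nmid v$. If conditions {\rm(a)} and {\rm(b)} of Theorem \ref{thm:even} hold, then $K_v-I$ has a cyclic $\ell$-cycle system.
\end{prop}

\begin{proof}
Write $\gcd(\ell,v)=2e$, $\ell=2ek$ and $v=2eq$. Then $k\geq2$ and $N=eq-1$. By Remark \ref{rem:k},
$$N=f\ell+2ks+ka,\qquad f\geq1,\quad0\leq s\leq e-1,\quad a\in\{0,1\}.$$
Consequently
\begin{equation}\label{eq:qeven}
q=2kf+\frac{2ks+ka+1}{e}\geq2kf+1.
\end{equation}
In particular, if $s=e-1$ and $a=1$, then $e$ divides $k-1$ and $q=2kf+2k-(k-1)/e$.
\smallskip

\noindent\underline{Step 1:} $s$ base cycles of type $e$. The standard pairing of $[1,2k-2]$ has the value $1$ if $k$ is even, and the value $2$ if $k$ is odd. Accordingly, put $z=2k$ or $z=2k+1$. Lemma \ref{lem:zig}, with $M=2q$, $x=0$ and $y=2k-1$, gives a signed ordering of $[1,2k-1]$ with sum $z$. For $i\in[1,s]$, replace each $b\in[1,2k-1]$ by $b+2iq$, keeping its sign, and append the step $-(z+2(i+1)q)$. The $2k$ steps sum to $-2q$, so they define a base cycle of type $e$.

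If $z<q$, reduction modulo $2q$ shows that the lengths used are distinct and lie in $[1,N]$. The same is true if $z=q$ and $s\geq1$. In that case $k$ is odd, and \eqref{eq:qeven} gives $e\geq6s+1$. So the last steps have the distinct lengths $5q,7q,\ldots,(2s+3)q$, all less than $eq$.

The lengths used form $s$ intervals of size $2k-1$ and $s$ single elements. The only length in $[1,q]$ that may have been used is $z$. This happens exactly when $s=e-1\geq1$, and then $z<q$.
\smallskip

\noindent\underline{Step 2:} one base cycle of type $2e$, if $a=1$. Let $x\in\{0,1\}$ have the parity of $k$, and let $y=k-1$. The standard pairing of $[x+1,y-1]$ has a value $t\in\{0,1\}$. Lemma \ref{lem:zig}, with $M=q$, gives a signed ordering of $[1,k-1]$ with sum $z'=x+y+t\leq k+1$. Append the step $q-z'$. The $k$ steps sum to $q$, so they define a base cycle of type $2e$. It uses $[1,k-1]$ and $q-z'\in[k,q-1]$.

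These lengths were not used in Step 1. Indeed, $z\geq2k$, and we need only exclude $q=z+z'$ when $s=e-1\geq1$. In that case $k\geq3$ and $q\geq(7k+1)/2$. For $k\geq4$ this exceeds $3k+2\geq z+z'$. For $k=3$ we have $z+z'=10<q$.
\smallskip

\noindent\underline{Step 3:} the unused lengths. Let $R$ be the set of the $f\ell$ unused lengths, and consider its standard pairing. No pair jumps over a hole containing $1$ or $N$. So the number of pairs that are not unit pairs is at most
\begin{equation}\label{eq:nonunit}
2s+a\leq2e-1\leq ek-1.
\end{equation}

A hole in $[1,q-1]$ that does not contain $1$ is a subset of $\{z,q-z'\}$. Beyond $q$, no multiple of $2q$ is used. Neither is any odd multiple of $q$ if $z<q$, nor any length congruent to $\pm2k$ modulo $2q$ if $z=q$. Hence each hole beyond $q$ is one of the single elements of Step 1, or one of its intervals, possibly extended by one element. Let $\lambda$ be the number of long pairs. We claim that all gaps are at most $\kappa+1$, for some $\kappa$ such that
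\begin{equation}\label{eq:room}
ek-\lambda\geq\kappa.
\end{equation}

If $e=1$, there is no long pair, and we take $\kappa=1$. If $e=2$, the interval of Step 1, when present, contains $N$. So $\lambda\leq1$, and we take $\kappa=2$. If $e\geq3$, we take $\kappa=2k$ and use $\lambda\leq s+a$. When $s+a\leq e-1$, inequality \eqref{eq:room} follows from $(e-2)(k-1)\geq1$. When $s+a=e$, we have $k\geq e+1\geq4$, and it follows from $(e-2)(k-1)\geq2$.
\smallskip

\noindent\underline{Step 4:} $f$ base cycles of type $1$. We form separated families $\P_1,\ldots,\P_f$, each of $ek=\ell/2$ pairs. First, put in $\P_1$ all the pairs that are not unit pairs. If $ek$ is even or $f=1$, fill the remaining places with unit pairs.

Suppose that $ek$ is odd and $f\geq2$, so that $k\geq3$. Then $R$ contains $2f+1$ consecutive integers. Indeed, if $z$ was not used in Step 1, then $R$ contains $[k,q-k-2]$, whose size is at least $2k(f-1)\geq2f+1$. Otherwise $s=e-1\geq2$ and $q>2kf+4k/3$. In this case $R$ contains $[2k+2,q-k-2]$, whose size exceeds $6f-8\geq2f$.

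We can therefore find $\lfloor f/2\rfloor$ disjoint quadruples $[j,j+3]$, each formed by two unit pairs. In each of them, replace these two pairs by $\{j,j+2\}$ and $\{j+1,j+3\}$. Give one of the new pairs to each of $\P_2,\ldots,\P_f$, and the last one, if $f$ is even, to $\P_1$. Then fill the remaining places with unit pairs. No family receives two new pairs, so all the families are separated.

In every case $\P_2,\ldots,\P_f$ have the value $0$. Each of them consists of an even number of unit pairs, or of one pair of gap $2$ and a positive even number of unit pairs. The family $\P_1$ contains a unit pair. This follows from \eqref{eq:nonunit} if it received no new pair, and from $ek\geq3e\geq(2e-1)+2$ if it did. By \eqref{eq:room}, it has at least $\kappa$ short pairs, and a new pair only occurs when $k\geq3$ and has gap $2\leq\kappa+1$. The sum of $R$ is even by Lemma \ref{lem:parity}, so the sum of the gaps of $\P_1$ is even. By Lemma \ref{lem:values}(b), $\P_1$ also has the value $0$. Corollary \ref{cor:closed}(b) and Theorem \ref{thm:base} complete the proof.
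\end{proof}

\begin{ex}
Let $v=44$ and $\ell=12$. Then $e=2$, $k=3$, $q=11$ and $f=s=a=1$. Steps 1 and 2 give the base cycles $[0,21,1,20,2,29]_{22}$ and $[0,1,3]_{11}$. The set of unused lengths is $[3,6]\cup[9,16]$. It splits into six unit pairs, which give the base cycle
$$(0,41,1,40,2,37,3,18,4,17,5,16).$$
\end{ex}

\section{Proof of Theorems \ref{thm:odd} and \ref{thm:even}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
``$\Rightarrow$'' The divisibility condition comes from counting edges. For $(v,\ell)=(9,3)$, the length $3$ must be used by a base cycle of type $3$. The lengths $1,2,4$ then have to form a closed set, but no signed sum of them vanishes in $\Z_9$.

\noindent``$\Leftarrow$'' If $\ell$ is even, apply Theorem \ref{thm:known}(c). If $\ell$ is odd and divides $N$ or $v$, apply Theorem \ref{thm:known}(a) or (b). All other cases are covered by Proposition \ref{prop:oddmain}.
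\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
``$\Rightarrow$'' Condition (a) comes from counting edges. Condition (b) is Lemma \ref{lem:parity} with $R=\emptyset$, and (c) is Proposition \ref{prop:prime}.

\noindent``$\Leftarrow$'' Let $\ell$ be odd, so that (b) means $v\equiv0,2\pmod8$. Apply Theorem \ref{thm:known}(d) if $\ell\mid N$, Proposition \ref{prop:odddiv} if $\ell\mid v$, and Proposition \ref{prop:oddmain} otherwise.

Let $\ell$ be even. If $\ell\nmid v$, apply Proposition \ref{prop:evenmain}. If $v=\ell m$, put $n=v/2$. Then (b) reads $m(n-1)\equiv n(n-1)/2\pmod2$. This always holds if $\ell\equiv4\pmod8$. It says that $m$ is even if $\ell\equiv0\pmod8$, and that $n\equiv0,1\pmod4$ if $\ell\equiv2\pmod4$. These are the conditions of Theorem \ref{thm:known}(e).
\end{proof}

\begin{cor}\label{cor:two}
Suppose that $\ell$ has at most two distinct prime divisors. Let $v\geq\ell$ be odd, with $\ell\mid\frac{v(v-1)}{2}$. Then $K_v$ has a cyclic $\ell$-cycle system if and only if one of the following holds:
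\begin{itemize}
\item[(a)] $v>2\ell$ and $(v,\ell)\neq(9,3)$;
\item[(b)] $v=\ell$, and $\ell$ is neither $15$ nor a power $p^\alpha$ of a prime with $\alpha>1$.
\end{itemize}
\end{cor}

\begin{proof}
The case $v=\ell$ is the main result of \cite{BDF04}, and the case $v>2\ell$ is Theorem \ref{thm:odd}. Let $\ell<v<2\ell$, and put $d=\gcd(\ell,v)$ and $k=\ell/d$. Then $k>1$, and $k$ is coprime to $d$ because it divides $N$. So $d$ is $1$ or a prime power, and Proposition \ref{prop:small} applies.
\end{proof}

\end{document}
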